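\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\heading}[1]{\refstepcounter{section}\bigskip\noindent
  \textbf{\S\thesection. #1.}\ }
\newcommand{\C}{\mathbf{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Nilp}{Nilp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\begin{center}
\textbf{A DIRECT PROOF THAT THE MUKAI NILPOTENT CONE IS LAGRANGIAN}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip\noindent\textbf{Introduction.}
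Let $C$ be a smooth hyperplane section of a $K3$ surface $S$. The stable
sheaves on $S$ that have the numerical invariants of a line bundle of degree
$k$ on a curve in $|nC|$ form a symplectic variety $\M$. Those supported on
$nC$ itself make up the nilpotent cone. Donagi, Ein and Lazarsfeld
\cite[Theorem 2.1]{DEL} proved that this cone is Lagrangian when $k$ and $n$
are coprime. This note gives a short proof, valid for all $k$ and $n$. It
rests on two observations. The symplectic form is a trace, and so it is
additive in exact sequences of families of sheaves. It also vanishes on
families of $\OO_C$-modules, because a smooth curve has no $\Ext^2$. Filtering
by powers of the ideal of $C$ then shows that the cone is isotropic, and its
dimension comes out as a consequence.

In earlier treatments the dimension is the hard part. In \cite{DEL} it is
found by degenerating $\M$ to the Hitchin system and quoting Laumon's theorem
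\cite{L}; isotropy is then deduced by semi-stable reduction. Yuan \cite{Y}
bounds the dimension on any smooth projective surface, by stratifying the
stack of sheaves on $nC$ and counting parameters. The shortest proof known to
us applies Matsushita's theorem \cite{Ma} that all fibres of a proper
Lagrangian fibration are Lagrangian. (See \cite{Sch} for singular total spaces,
and \cite{BF} for a recent use in the present setting.) That theorem depends
on Koll\'ar's torsion-freeness theorem \cite{K}, on resolution of
singularities and on Hodge theory. The argument below uses none of these
results, and needs no properness. Beyond the construction of $\M$ and its form,
its tools are locally free resolutions, generic flatness, and the lower bound
for the dimension of a fibre.

The ingredients have precedents, although we have not seen them combined in
this way. The vanishing of $\Ext^2$ is used for line bundles on smooth curves
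in \cite[Lemma 1.3]{DEL}. The filtration occurs in \cite[\S4]{DEL} and in
\cite{Y}, where it supplies discrete invariants. Additivity is a form of the
additivity of the Chern character (cf.\ \cite[Chapter 10]{HL}). The plan of
proving isotropy first, by means of a flag, and reading off the dimension
afterwards is the one Ginzburg \cite{G} follows for the Hitchin system; see
also \cite{F}.

We set up notation in \S1, and give the whole proof in \S2. In \S3 we extend
the result to every fibre of the support map, and \S4 contains two comments.
All varieties are complex, and points are closed points.

\heading{The Mukai System and its Two-Form}
Let $S$ be a polarized $K3$ surface, and $C\subset S$ a smooth very ample curve
of genus $g\ge 2$. Fix integers $n\ge 1$ and $k$, and put
$\tilde g=n^2(g-1)+1$. This is both the genus of the curves in $|nC|$ and the
dimension of $|nC|$. Let $\overline\M$ be the moduli space \cite{S} of
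semi-stable sheaves $E$ of pure dimension one on $S$ with $c_1(E)=nC$ and
$\chi(E)=k+1-\tilde g$, and let $\M\subset\overline\M$ be the stable locus.
The Fitting support \cite{LeP} defines a morphism on $\overline\M$, whose
restriction to $\M$ we write as
\begin{equation}\label{support}
M:\M\lra |nC|=\mathbf{P}^{\tilde g}.
\end{equation}

By a \emph{family} over a smooth irreducible variety $T$ we mean any coherent
sheaf $\E$ on $S\times T$ that is flat over $T$. No stability or purity is
required. A tangent vector $v$ at $t\in T$ is a map
$\Spec\C[\epsilon]/(\epsilon^2)\to T$. Pulling $\E$ back along it gives an
extension of $\OO_S$-modules
\begin{equation}\label{KS}
0\lra \E_t\lra \E_v\lra \E_t\lra 0,
\end{equation}
whose class is the Kodaira--Spencer class
$\kappa_\E(v)\in\Ext^1_S(\E_t,\E_t)$. Fix an identification
$H^2(S,\OO_S)=\C$. For tangent vectors $v,w$ at $t$, set
\begin{equation}\label{form}
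\omega_\E(v,w)=\tr\big(\kappa_\E(v)\circ\kappa_\E(w)\big)\in H^2(S,\OO_S)=\C.
\end{equation}
Here $\circ$ is the Yoneda product. Concretely, if $P$ is a finite locally
free resolution of a sheaf $E$, then $\Ext^*_S(E,E)$ is the hypercohomology of
the complex $\mathcal{E}nd(P)$. On \v Cech cochains the product is given by
composing endomorphisms, and $\tr$ by summing the traces on the terms of $P$,
in both cases with signs that depend only on degrees \cite[\S10.1]{HL}.

We use the following standard facts about $\M$.
\begin{enumerate}
\item[(a)] $\M$ is smooth, and its tangent space at $[E]$ is $\Ext^1_S(E,E)$,
of dimension $(nC)^2+2=2\tilde g$. The pairing $\tr(a\circ b)$ defines a
symplectic form $\omega$ on $\M$. If $\E$ is a family of sheaves in $\M$ with
classifying map $f:T\to\M$, then $df=\kappa_\E$, and so $f^*\omega=\omega_\E$.
(See \cite{Mu} and \cite[Chapter 10]{HL}.)
\item[(b)] A universal sheaf exists \'etale locally on $\M$. (Indeed, $\M$ is
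the base of a principal $PGL$-bundle whose total space is open in a Quot
scheme \cite[Corollary 4.3.5]{HL}.)
\end{enumerate}

\heading{The Nilpotent Cone}
The nilpotent cone is the fibre $\Nilp(\M)=M^{-1}([nC])$ of \eqref{support},
taken with its reduced structure. Each sheaf in it has set-theoretic support
$C$.

\begin{theorem}\label{main}
For every $n\ge1$ and every $k$, the subvariety $\Nilp(\M)\subset\M$ is
Lagrangian.
\end{theorem}

\noindent That is, each irreducible component has dimension
$\tilde g=\frac12\dim\M$, and $\omega$ restricts to zero on its smooth locus.

The first step is additivity.

\begin{lemma}\label{add}
If $0\to\E'\to\E\to\E''\to0$ is an exact sequence of families over $T$, then
$\omega_\E=\omega_{\E'}+\omega_{\E''}$.
\end{lemma}

\begin{proof}
We may take $T$ affine. The sequence then lifts to an exact sequence
\[
0\lra P'\lra P\lra P''\lra 0
\]
of finite locally free resolutions on $S\times T$. (Choose vector bundles
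$P'_0$ and $P''_0$ surjecting onto $\E'$ and $\E$, and put
$P_0=P'_0\oplus P''_0$. The kernels of the maps from $P'_0,P_0,P''_0$ onto
$\E',\E,\E''$ again form a short exact sequence. Repeat until the kernels are
locally free, as they eventually are because $S\times T$ is smooth.) By
flatness, these complexes remain resolutions after restriction to a point $t$,
or to a tangent vector $v$ at $t$.

On the members $U_i$ of a fine enough affine cover of $S\times T$, choose
frames for the terms of $P$ that begin with frames for the terms of $P'$. Let
$g_{ij}$ be the transition matrices, and $d_i$ the matrices of the
differential. These are block upper triangular, and their diagonal blocks are
the corresponding matrices for $P'$ and $P''$.

The frames give local termwise splittings of the sequence
$0\to P_t\to P_v\to P_t\to0$, which resolves \eqref{KS}. Its class
$\kappa_\E(v)$ is represented by the \v Cech cocycle that measures the failure
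of these splittings to agree on overlaps and to commute with the differential.
Up to universal signs, this cocycle is
\[
c(v)=\big((\partial_v g_{ij})\,g_{ij}^{-1},\ \partial_v d_i\big),
\]
where $\partial_v$ is the derivative along $v$. If $c'$ and $c''$ denote the
cocycles given by the same formula for $P'$ and $P''$, we therefore have
\[
c(v)=\begin{pmatrix}c'(v)&*\\0&c''(v)\end{pmatrix},\qquad
c(v)\,c(w)=\begin{pmatrix}c'(v)\,c'(w)&*\\0&c''(v)\,c''(w)\end{pmatrix}.
\]
Now take traces.
\end{proof}

\begin{lemma}\label{vanish}
Let $\E$ be a family over $T$ whose set-theoretic support lies in $C\times T$.
Then $\omega_\E$ vanishes on a dense open subset of $T$.
\end{lemma}

\begin{proof}
Let $\I$ be the ideal sheaf of $C\times T$. Suppose first that $\I\E=0$. Then
\eqref{KS} is an extension of $\OO_C$-modules, so
$\kappa_\E(v)\circ\kappa_\E(w)$ lies in the image of $\Ext^2_C(\E_t,\E_t)$.
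On a smooth curve, $\Ext^2$ vanishes for any two coherent sheaves. Hence
$\omega_\E=0$.

In general $\I^m\E=0$ for some $m$, and we have a filtration
\[
\E\supset\I\E\supset\I^2\E\supset\dots\supset\I^m\E=0 .
\]
By generic flatness we may shrink $T$ so that all the quotients
$\mathcal G_j=\I^j\E/\I^{j+1}\E$ are flat over $T$. The sheaves $\I^j\E$ are
successive extensions of these, so they are flat too. Lemma \ref{add} gives
$\omega_\E=\sum_j\omega_{\mathcal G_j}$, and each term is zero because
$\I\mathcal G_j=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $F$ be an irreducible component of $\Nilp(\M)$, with smooth locus
$F_{\rm reg}$. By (b) there is a family $\E$ whose classifying map is an
\'etale morphism $f:T\to F_{\rm reg}$. By (a) and Lemma \ref{vanish}, the form
$f^*\omega=\omega_\E$ vanishes on a dense open subset of $T$. Since $f$ is
\'etale, $\omega$ restricts to zero on a dense open subset of $F_{\rm reg}$, and
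hence on all of $F_{\rm reg}$.

As $\omega$ is non-degenerate, it follows that $\dim F\le\tilde g$. But $F$ is
a component of a fibre of \eqref{support}, a morphism from a variety of pure
dimension $2\tilde g$ to $\mathbf P^{\tilde g}$. So $\dim F\ge\tilde g$ as
well.
\end{proof}

\begin{remark}
When $k$ and $n$ are coprime, every sheaf $E$ in $\overline\M$ with support
$nC$ is stable. Otherwise $E$ would have a subsheaf with $c_1=mC$, where
$0<m<n$, and with Euler characteristic $m\chi(E)/n$. This is not an integer,
since $\chi(E)\equiv k \pmod n$. So Theorem \ref{main} also contains
\cite[Lemma 2.2]{DEL}, which gives the dimension of the cone in $\overline\M$
in the coprime case. For other $k$ we make no assertion about the strictly
semi-stable points.
\end{remark}

\heading{The Other Fibres}
The smoothness of $C$ entered only through the vanishing of $\Ext^2_C$.
Singular supports can be handled by normalizing.

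\begin{theorem}\label{all}
Every irreducible component of every fibre of $M:\M\to|nC|$ is Lagrangian. In
particular, $M$ is flat.
\end{theorem}

\begin{proof}
It suffices to prove Lemma \ref{vanish} with an arbitrary reduced curve
$\Gamma\subset S$ in place of $C$. The proof of Theorem \ref{main} then applies
to every fibre, and a morphism of smooth varieties whose fibres have the
expected dimension is flat. We shrink $T$ whenever necessary, so that the
finitely many sheaves that occur below are flat over $T$.

Let $\Gamma_i$ be the components of $\Gamma$. Some product of the ideals of
the $\Gamma_i\times T$, with repetitions, annihilates $\E$. Multiplying by
these ideals one at a time gives a filtration of $\E$. By Lemma \ref{add} we
may therefore assume that $\Gamma$ is integral and that $\E$ is an
$\OO_{\Gamma\times T}$-module. Let
$\nu:\tilde\Gamma\times T\to\Gamma\times T$ be the normalization, and
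$u:\E\to\nu_*\nu^*\E$ the natural map. Two applications of Lemma \ref{add} give
\[
\omega_\E=\omega_{\nu_*\nu^*\E}+\omega_{\ker u}-\omega_{\coker u}.
\]
Since $\nu$ is finite, $\nu_*$ is exact and commutes with base change. So the
extensions \eqref{KS} for $\nu_*\nu^*\E$ are direct images of extensions on the
smooth curve $\tilde\Gamma$. Their Yoneda products come from
$\Ext^2_{\tilde\Gamma}=0$, and the first term vanishes. The sheaves $\ker u$
and $\coker u$ are direct sums of sheaves supported on sets $\{x\}\times T$,
where $x$ is a singular point of $\Gamma$. Each such $x$ lies on some smooth
hyperplane section of $S$. Lemma \ref{vanish}, applied to that curve, disposes
of the other two terms.
\end{proof}

\heading{Concluding Remarks}
The passage to a general point of a reduced component is essential: for
$n\ge2$, the form $\omega$ does not vanish on all the Zariski tangent spaces
of the scheme $M^{-1}([nC])$. To see this, let $E\in\M$ be a stable bundle of
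rank $n$ on $C$. Locally on $S$ it is presented by the matrix
$s\cdot\mathrm{id}$, where $s$ is an equation of $C$. Since
\[
\det(s\cdot\mathrm{id}+\epsilon a)=s^n+\epsilon\, s^{n-1}\tr a,
\]
the differential of $M$ at $[E]$ takes values in the $g$-dimensional subspace
$H^0(\OO_C(C))\subset H^0(\OO_{nC}(nC))$. Its kernel thus has dimension at
least $2\tilde g-g>\tilde g$, and cannot be isotropic.

Lemma \ref{add} can be placed in two wider settings, neither of which is
needed above. In derived geometry it reflects the fact that short exact
sequences define a Lagrangian correspondence between moduli stacks of sheaves
(cf.\ \cite{BD}). In terms of cycles, it reflects the compatibility of Mukai's
form with the form induced, in Mumford's sense, by the family of zero-cycles
$c_2(\E_t)$ (cf.\ \cite{OG}). From the second point of view, the nilpotent
cone is isotropic because these zero-cycles can be taken to lie on the fixed
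curve $C$, where the two-form of $S$ vanishes.

\renewcommand{\refname}{\normalsize References.}
\begin{thebibliography}{DEL}

\bibitem[BF]{BF} D. Z. Bai and D. Fang, Non-reduced components of global
nilpotent cones, arXiv:2604.01331.

\bibitem[BD]{BD} C. Brav and T. Dyckerhoff, Relative Calabi--Yau structures II:
shifted Lagrangians in the moduli of objects, Selecta Math. 27 (2021).

\bibitem[DEL]{DEL} R. Donagi, L. Ein and R. Lazarsfeld, A non-linear
deformation of the Hitchin dynamical system, arXiv:alg-geom/9504017.

\bibitem[F]{F} G. Faltings, Stable $G$-bundles and projective connections,
J. Algebraic Geom. 2 (1993), 507--568.

\bibitem[G]{G} V. Ginzburg, The global nilpotent variety is Lagrangian, Duke
Math. J. 109 (2001), 511--519.

\bibitem[HL]{HL} D. Huybrechts and M. Lehn, \emph{The Geometry of Moduli Spaces
of Sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[K]{K} J. Koll\'ar, Higher direct images of dualizing sheaves I, Ann.
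of Math. 123 (1986), 11--42.

\bibitem[L]{L} G. Laumon, Un analogue global du c\^one nilpotent, Duke Math. J.
57 (1988), 647--671.

\bibitem[LeP]{LeP} J. Le Potier, Faisceaux semi-stables de dimension 1 sur le
plan projectif, Rev. Roumaine Math. Pures Appl. 38 (1993), 635--678.

\bibitem[Ma]{Ma} D. Matsushita, Equidimensionality of Lagrangian fibrations on
holomorphic symplectic manifolds, Math. Res. Lett. 7 (2000), 389--391;
arXiv:math/9911166.

\bibitem[Mu]{Mu} S. Mukai, Symplectic structure of the moduli space of sheaves
on an abelian or $K3$ surface, Invent. Math. 77 (1984), 101--116.

\bibitem[OG]{OG} K. G. O'Grady, Moduli of sheaves and the Chow group of $K3$
surfaces, arXiv:1205.4119.

\bibitem[Sch]{Sch} M. Schwald, Fujiki relations and fibrations of irreducible
symplectic varieties, arXiv:1701.09069.

\bibitem[S]{S} C. Simpson, Moduli of representations of the fundamental group
of a smooth projective variety I, Publ. Math. IHES 79 (1994), 47--129.

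\bibitem[Y]{Y} Y. Yuan, Sheaves on non-reduced curves in a projective surface,
arXiv:2111.10071.

\end{thebibliography}

\end{document}
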